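\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Hdiv}{H^1_{0,\diver}}

\begin{document}

\title{A short existence proof for a Cahn--Hilliard model coupled to Allen--Cahn viscoelasticity at large strains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

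\begin{abstract}
We give a short proof of the theorem of Agosti, Colli, Garcke and Rocca on global weak solutions, in three space dimensions, to a Cahn--Hilliard model coupled to an Allen--Cahn regularization of finite viscoelasticity. The original argument truncates the elastic energy, passes to the limit twice, and runs an elliptic bootstrap whose number of steps is unbounded as the growth exponent $p$ of the elastic energy approaches $6$. We show that one Faedo--Galerkin approximation of the untruncated system suffices for every $p<6$. By Agmon's inequality, all higher order norms are bounded at each fixed time by powers of the dissipation. The argument also gives the endpoint integrability of the time derivative of the deformation gradient, and a few more lines remove the growth restriction on the convex part of the Cahn--Hilliard potential. We assume that the initial energy is finite. The original proof uses this tacitly, and we show by an example that the statement is false without it.
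\end{abstract}

\section{Introduction}

Phase separation in viscoelastic materials is often described by coupling a Cahn--Hilliard equation to an Eulerian transport equation for an elastic variable. Weak solutions to models of this type have been constructed for polymer solutions \cite{BL}, tumour growth \cite{GKT}, two-phase flows \cite{LT} and mixtures with phase-dependent Neo--Hookean energies \cite{ACGR0}. A Lagrangian model at finite strains is studied in \cite{ES}, and recent work on generalized solutions for related systems includes \cite{CLT,GHL}.

To treat general nonlinear elastic energies in three dimensions, Agosti, Colli, Garcke and Rocca \cite{ACGR} introduced the system
\begin{equation}\label{eq:system}
\begin{cases}
-\nu\Delta\bv+\nabla s=\mu\nabla\phi+\diver(\bM\bF^T)+\nabla\bF\odot\bM,\qquad \diver\bv=0,\\[2pt]
\partial_t\bF+(\bv\cdot\nabla)\bF-(\nabla\bv)\bF+\gamma\bM=\mathbf{0},\\[2pt]
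\bM=\partial_{\bF}w(\phi,\bF)-\lambda\Delta\bF,\\[2pt]
\partial_t\phi+\bv\cdot\nabla\phi-\diver(b(\phi)\nabla\mu)=0,\\[2pt]
\mu=\psi'(\phi)-\Delta\phi+\partial_\phi w(\phi,\bF)
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, with
\begin{equation}\label{eq:bc}
b(\phi)\nabla\mu\cdot\bn=\nabla\phi\cdot\bn=0,\qquad [\nabla\bF]\bn=\mathbf{0},\qquad \bv=\mathbf{0}\qquad\text{on }\partial\Omega\times(0,T).
\end{equation}
The unknowns are the velocity $\bv$, the pressure $s$, the deformation gradient $\bF$ with its dual variable $\bM$, and the phase field $\phi$ with its chemical potential $\mu$. The constants $\nu,\gamma,\lambda$ are positive, $b$ is the mobility, $\psi$ is the bulk potential and $w$ is the elastic energy density.

Their main result \cite[Theorem 3.1]{ACGR} provides a global weak solution when $w$ grows like $|\bF|^p$ with $p<6$. The energy bounds $\bF$ in $H^1$, which puts $\partial_{\bF}w$ in $L^2$ only for $p\le4$. For this reason they truncate $w$ to quartic growth and solve the truncated problem by a Galerkin method. They then remove the truncation through an iteration of $W^{2,r}$ estimates, whose length tends to infinity as $p\uparrow6$. We know of no other proof of the theorem. (All references to \cite{ACGR} and all comparisons concern its arXiv version; we have not had access to the journal text.)

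Our observation is that $\partial_{\bF}w$ need not be bounded in $L^2$ beforehand. For $4\le p<6$ and $\bF$ bounded in $H^1$, the equation for $\bM$ and Agmon's inequality give
\[
\lambda\|\Delta\bF\|_{L^2}\le\|\bM\|_{L^2}+C\bigl(1+\|\Delta\bF\|_{L^2}\bigr)^{(p-4)/2}.
\]
The last exponent is smaller than $1$. That term can therefore be absorbed whenever $\|\Delta\bF\|_{L^2}$ is finite, which is automatic for a Galerkin solution. The contributions of this note are as follows.
\begin{itemize}
\item The theorem is proved with one approximation and one limit, with no truncation, bootstrap or $W^{2,r}$ theory. The velocity is not discretized. After the energy estimate, every bound holds pointwise in time, so no space-time interpolation lemmas are needed.
\item We obtain $\partial_t\bF\in L^{4/3}(0,T;L^2)$, where \cite{ACGR} has all exponents below $4/3$. We also show that the convex part of $\psi$ may grow arbitrarily fast.
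\item We show that the condition $\psi(\phi_0)\in L^1(\Omega)$ has to be added to the statement in \cite{ACGR}.
\end{itemize}

The tools are classical. The energy estimate, the control of the mean values and the test by $-\Delta\phi$ follow \cite{ACGR}. Absorbing a subcritical term by interpolation is a standard device, and \cite[Section 4.3]{ACGR} already applies it, with Agmon's inequality, to the concave part of $\psi$. Our resolvent regularization of the initial datum is the one used by Colli, Frigeri and Grasselli \cite{CFG}. The test by $\phi$ minus its mean in Proposition \ref{prop:growth} comes from the theory of singular potentials \cite{KNP,MZ}.

Section 2 fixes the notation. Section 3 contains the assumptions, the theorem and the preliminary lemmas, and Section 4 contains the proof. Section 5, on which the proof does not depend, examines the two conditions on $\psi$. Section 6 concludes.

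\section{Notation}

We fix $T>0$ and a bounded domain $\Omega\subset\R^3$, and put $\Omega_T=\Omega\times(0,T)$. Function spaces are taken over $\Omega$, and the same symbol serves for scalar, vector and tensor valued functions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2$, $\|\cdot\|_a$ for the norm of $L^a$, and $\langle\cdot,\cdot\rangle$ for the pairing of $(H^1)'$ with $H^1$. The mean of $f$ over $\Omega$ is $\overline f$. The space $\Hdiv$ is the closure in $H^1$ of the solenoidal fields in $C_c^\infty(\Omega;\R^3)$, and
\[
H^2_N:=\{f\in H^2:\ \partial_{\bn}f=0\text{ on }\partial\Omega\}.
\]

Our conventions are $(\nabla\bu)_{ij}=\partial_ju_i$ and $(\nabla\bF\odot\bM)_k=\sum_{i,j}M_{ij}\,\partial_kF_{ij}$. We abbreviate
\[
\bL(\bu,\bF):=(\bu\cdot\nabla)\bF-(\nabla\bu)\bF ,
\]
so that the elastic force in \eqref{eq:system}, tested by $\bu$, takes the form
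\begin{equation}\label{eq:adjoint}
-(\bM\bF^T,\nabla\bu)+(\nabla\bF\odot\bM,\bu)=(\bL(\bu,\bF),\bM).
\end{equation}
Constants $C$ may depend on the data and on $T$, but not on time or on the approximation index $m$.

\section{Model formulation}

System \eqref{eq:system}--\eqref{eq:bc} is derived in \cite[Section 3]{ACGR}. The fields $\mu$ and $\bM$ are the variational derivatives of the free energy
\[
E(\phi,\bF)=\int_\Omega\Bigl(\frac12|\nabla\phi|^2+\psi(\phi)+w(\phi,\bF)+\frac\lambda2|\nabla\bF|^2\Bigr).
\]
We work under the following assumptions, where $r\in\R$ and $\bT\in\R^{3\times3}$ are arbitrary.
\begin{itemize}
\item[\bf A0] The bounded domain $\Omega$ has a $C^2$ boundary.
\item[\bf A1] The mobility $b$ is continuous and $0<b_0\le b(r)\le b_1$.
\item[\bf A2] The density $w$ is of class $C^1$ and, for some $p\in[0,6)$,
\[
-C\le w(r,\bT)\le C(1+|\bT|^p),\qquad |\partial_rw(r,\bT)|\le C(1+|\bT|^p),
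\]
\[
|\partial_{\bT}w(r,\bT)|\le C\bigl(1+|\bT|^{\max(p-1,0)}\bigr).
\]
We set $\sigma:=8/\max(2,2p-6)\in(4/3,4]$.
\item[\bf A3] The potential $\psi\in C^1(\R)$ is bounded from below. It splits as $\psi=\psi_++\psi_-$, with $\psi_+$ convex, $\psi_-$ concave, and $|\psi_-''(r)|\le C(1+|r|^q)$ for some $q\in[0,4)$. Moreover,
\begin{equation}\label{eq:growth}
|\psi'(r)|\le C(1+|r|^l)\qquad\text{for some }l\in[0,6+\sigma).
\end{equation}
\item[\bf A4] The initial data satisfy $\bF_0\in H^1$, $\phi_0\in H^1$ and $\psi(\phi_0)\in L^1$.
\end{itemize}

\begin{rem}\label{rem:assumptions}
These are the assumptions of \cite{ACGR}, with two points made explicit.

(i) The condition $\psi(\phi_0)\in L^1$ says that the initial energy is finite. It is automatic if $l\le5$. It is not listed in \cite{ACGR}, but the energy estimate in Section 4.2 of that paper needs it. Proposition \ref{prop:example} shows that the theorem fails without it.

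(ii) The bound on $\partial_{\bT}w$ is printed in \cite{ACGR} with the exponent $p-1$. For $p<1$ we read it as boundedness of $\partial_{\bT}w$, which is how it is used there.
\end{rem}

\begin{thm}\label{thm:main}
Under {\bf A0}--{\bf A4} there exist
\begin{align*}
&\bv\in L^2(0,T;\Hdiv),\qquad \bM\in L^2(0,T;L^2),\qquad \mu\in L^2(0,T;H^1),\\
&\bF\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad \partial_t\bF\in L^{4/3}(0,T;L^2),\\
&\phi\in L^\infty(0,T;H^1)\cap L^\sigma(0,T;H^2),\qquad \partial_t\phi\in L^2(0,T;(H^1)'),
\end{align*}
such that $\bF(0)=\bF_0$, $\phi(0)=\phi_0$ and, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:weak}
\begin{cases}
\nu(\nabla\bv,\nabla\bu)=(\bu\cdot\nabla\phi,\mu)+(\bL(\bu,\bF),\bM),\\[2pt]
(\partial_t\bF,\bTh)+(\bL(\bv,\bF),\bTh)+\gamma(\bM,\bTh)=0,\\[2pt]
(\bM,\bPi)=(\partial_{\bF}w(\phi,\bF),\bPi)+\lambda(\nabla\bF,\nabla\bPi),\\[2pt]
\langle\partial_t\phi,\xi\rangle+(\bv\cdot\nabla\phi,\xi)+(b(\phi)\nabla\mu,\nabla\xi)=0,\\[2pt]
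(\mu,\chi)=(\nabla\phi,\nabla\chi)+(\psi'(\phi)+\partial_\phi w(\phi,\bF),\chi)
\end{cases}
\end{equation}
for all $\bu\in\Hdiv$, $\bTh\in L^2$ and $\bPi,\xi,\chi\in H^1$.
\end{thm}

By \eqref{eq:adjoint}, system \eqref{eq:weak} is exactly the weak formulation of \cite[Theorem 3.1]{ACGR}.

\subsection{Preliminary lemmas}

Besides the Sobolev and Poincar\'e inequalities, we use three classical facts.
\begin{itemize}
\item \emph{Neumann regularity} \cite[Chapter 2]{Gr}. Under {\bf A0}, the Neumann Laplacian in $L^2$ has domain $H^2_N$, and $\|f\|_{H^2}\le C(\|f\|+\|\Delta f\|)$ on this space. Hence its eigenfunctions form an orthogonal basis of $L^2$, of $H^1$, and of $H^2_N$ with the graph norm.
\item \emph{Agmon's inequality} \cite{Ag}. For $f\in H^2$ one has $\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}$.
\item \emph{The Aubin--Lions--Simon theorem} \cite[Corollary 4]{Si}. Let $B_0\subset B\subset B_1$ be Banach spaces, with the first embedding compact. A sequence bounded in $L^a(0,T;B_0)$, with time derivatives bounded in $L^{4/3}(0,T;B_1)$, is relatively compact in $L^a(0,T;B)$ if $1\le a<\infty$, and in $C([0,T];B)$ if $a=\infty$.
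\end{itemize}

\begin{lem}\label{lem:agmon}
Let $f\in H^2_N$ with $\|f\|_{H^1}\le K$, let $k\ge3$, and put $X=1+\|\Delta f\|$. Then, with $C=C(\Omega,K,k)$,
\[
\|f\|_{H^2}\le CX,\qquad \|f\|_\infty+\|\nabla f\|_3\le CX^{1/2},\qquad \bigl\|1+|f|^k\bigr\|\le CX^{(k-3)/2}.
\]
\end{lem}

\begin{proof}
The first bound is Neumann regularity. The second follows from Agmon's inequality and $\|\nabla f\|_3^2\le\|\nabla f\|\,\|\nabla f\|_6$. For the third, $\int_\Omega|f|^{2k}\le\|f\|_\infty^{2k-6}\|f\|_6^6\le CX^{k-3}$.
\end{proof}

\begin{lem}\label{lem:monotone}
If $\beta:\R\to\R$ is continuous and nondecreasing and $f\in H^2_N$, then $(\beta(f),\Delta f)\le0$.
\end{lem}

\begin{proof}
The function $f$ is bounded. If $\beta$ is smooth, then $(\beta(f),\Delta f)=-\int_\Omega\beta'(f)|\nabla f|^2\le0$. In general, the mollifications of $\beta$ are nondecreasing and converge to $\beta$ uniformly on bounded sets.
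\end{proof}

\section{Existence of a global weak solution}

We may assume that $4\le p<6$ and $2\le q<4$. Indeed, raising $p$ to $4$ or $q$ to $2$ preserves the assumptions and does not change $\sigma$. Thus $\sigma=4/(p-3)$. We write $\beta:=\psi_+'$, which is continuous and nondecreasing.

\subsection{Faedo--Galerkin approximation scheme}

We first choose discrete initial data with bounded energy. Since $|\psi_-(r)|\le C(1+|r|^6)$, Assumption {\bf A4} gives $\psi_+(\phi_0)\in L^1$. Let $f_m\in H^2_N$ solve $f_m-\frac1m\Delta f_m=\phi_0$. Expanding in Neumann eigenfunctions shows that $f_m\to\phi_0$ in $H^1$. By convexity and Lemma \ref{lem:monotone},
\[
\int_\Omega\psi_+(f_m)-\int_\Omega\psi_+(\phi_0)\le(\beta(f_m),f_m-\phi_0)=\frac1m(\beta(f_m),\Delta f_m)\le0 .
\]
Let $V_m$ be the span of the first $n_m$ eigenfunctions, and let $P_m$ be the $L^2$ projection onto $V_m$, acting entrywise on tensors. The expansion of $f_m$ converges in $H^2$, hence uniformly. So we can choose $1\le n_1<n_2<\dots$ such that
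\[
\int_\Omega\psi_+(P_mf_m)\le\int_\Omega\psi_+(\phi_0)+1 .
\]
Note that $V_m\subset L^\infty$ contains the constants, that $\Delta V_m\subset V_m$, and that $P_m$ is also an orthogonal projection in $H^1$. The data $\phi_{0m}:=P_mf_m$ and $\bF_{0m}:=P_m\bF_0$ converge to $\phi_0$ and $\bF_0$ in $H^1$. As $\psi_-$ and $w$ grow at most like sixth powers,
\begin{equation}\label{eq:E0}
E(\phi_{0m},\bF_{0m})\le C .
\end{equation}

We look for $\phi_m(t)\in V_m$ and $\bF_m(t)\in V_m^{3\times3}$ with these initial values, and for $\bv_m(t)\in\Hdiv$, such that
\begin{align}
&\nu(\nabla\bv_m,\nabla\bu)=(\bu\cdot\nabla\phi_m,\mu_m)+(\bL(\bu,\bF_m),\bM_m)\qquad\forall\,\bu\in\Hdiv,\label{eq:gv}\\
&\partial_t\bF_m+P_m\bL(\bv_m,\bF_m)+\gamma\bM_m=\mathbf0,\label{eq:gF}\\
&\bM_m=P_m\,\partial_{\bF}w(\phi_m,\bF_m)-\lambda\Delta\bF_m,\label{eq:gM}\\
&(\partial_t\phi_m,\xi)+(\bv_m\cdot\nabla\phi_m,\xi)+(b(\phi_m)\nabla\mu_m,\nabla\xi)=0\qquad\forall\,\xi\in V_m,\label{eq:gphi}\\
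&\mu_m=P_m\bigl(\psi'(\phi_m)+\partial_\phi w(\phi_m,\bF_m)\bigr)-\Delta\phi_m .\label{eq:gmu}
\end{align}
Equations \eqref{eq:gM} and \eqref{eq:gmu} define $\bM_m$ and $\mu_m$ as continuous functions of $(\phi_m,\bF_m)$. By the Riesz theorem, \eqref{eq:gv} then does the same for $\bv_m$. Hence \eqref{eq:gF} and \eqref{eq:gphi} form a finite system of ordinary differential equations with continuous right-hand side. Peano's theorem gives a $C^1$ solution on a maximal subinterval of $[0,T]$.

\subsection{A priori estimates}

Test \eqref{eq:gv} by $\bv_m$, \eqref{eq:gF} by $\bM_m$ and \eqref{eq:gphi} by $\mu_m$. The transport terms cancel, and
\[
\frac{d}{dt}E(\phi_m,\bF_m)=(\mu_m,\partial_t\phi_m)+(\bM_m,\partial_t\bF_m)
=-\nu\|\nabla\bv_m\|^2-\gamma\|\bM_m\|^2-\int_\Omega b(\phi_m)|\nabla\mu_m|^2 .
\]
Define
\[
D_m(t):=1+\|\nabla\bv_m(t)\|+\|\bM_m(t)\|+\|\nabla\mu_m(t)\| .
\]
Since $\psi$ and $w$ are bounded from below, {\bf A1} and \eqref{eq:E0} give $\|\nabla\phi_m\|+\|\nabla\bF_m\|\le C$ and $\int_0^tD_m^2\le C$.

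To control the means, recall that $\int_\Omega\bv_m\cdot\nabla f=0$ for $f\in H^1$, and that $\int_\Omega\nabla\bv_m=\mathbf0$. Testing \eqref{eq:gphi} and \eqref{eq:gF} by constants, we find that $\overline{\phi_m}$ is conserved and that
\[
\Bigl|\frac{d}{dt}\int_\Omega\bF_m\Bigr|=\Bigl|\int_\Omega(\nabla\bv_m)\bigl(\bF_m-\overline{\bF_m}\bigr)-\gamma\int_\Omega\bM_m\Bigr|\le CD_m .
\]
So both means stay bounded. Therefore the solution exists on $[0,T]$, and
\begin{equation}\label{eq:energy}
\sup_{[0,T]}\bigl(\|\phi_m\|_{H^1}+\|\bF_m\|_{H^1}\bigr)\le C,\qquad \int_0^TD_m^2\le C .
\end{equation}
In particular, Lemma \ref{lem:agmon} applies to $\phi_m(t)$ and $\bF_m(t)$ with uniform constants.

\subsection{Higher order regularity}

Fix a time, and put $X_m:=1+\|\Delta\phi_m\|$ and $Y_m:=1+\|\Delta\bF_m\|$. Both numbers are finite. By \eqref{eq:gM}, {\bf A2} and Lemma \ref{lem:agmon} with $k=p-1$,
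\[
\lambda\|\Delta\bF_m\|\le\|\bM_m\|+C\bigl\|1+|\bF_m|^{p-1}\bigr\|\le D_m+CY_m^{(p-4)/2}.
\]
Since $(p-4)/2<1$ and $D_m\ge1$, Young's inequality yields
\begin{equation}\label{eq:Y}
Y_m\le CD_m .
\end{equation}

Next, let $G_m:=\psi_-'(\phi_m)+\partial_\phi w(\phi_m,\bF_m)$, so that
\begin{equation}\label{eq:G}
|G_m|\le C\bigl(1+|\phi_m|^{q+1}+|\bF_m|^p\bigr).
\end{equation}
Testing \eqref{eq:gmu} by $-\Delta\phi_m\in V_m$ and using Lemma \ref{lem:monotone}, we get
\[
\|\Delta\phi_m\|^2=(\nabla\mu_m,\nabla\phi_m)+(\beta(\phi_m)+G_m,\Delta\phi_m)\le CD_m+\|G_m\|\,\|\Delta\phi_m\| .
\]
Hence, by Lemma \ref{lem:agmon} with $k=q+1$ and $k=p$,
\[
X_m\le C\bigl(D_m^{1/2}+\|G_m\|\bigr)\le C\bigl(D_m^{1/2}+X_m^{(q-2)/2}+Y_m^{(p-3)/2}\bigr).
\]
Here $(q-2)/2<1$ and $(p-3)/2=2/\sigma\ge1/2$. By Young's inequality and \eqref{eq:Y},
\begin{equation}\label{eq:X}
X_m\le CD_m^{2/\sigma}.
\end{equation}

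Lemma \ref{lem:agmon} with $2k=6+\sigma$ now gives $\int_\Omega|\phi_m|^{6+\sigma}\le CX_m^{\sigma/2}\le CD_m$. Choose $\rho>1$ with $\rho l\le6+\sigma$ and $\rho p\le6$. Then \eqref{eq:growth}, {\bf A2} and \eqref{eq:energy} imply
\begin{equation}\label{eq:nonlin}
\int_\Omega\Bigl(|\psi'(\phi_m)|^\rho+|\partial_\phi w(\phi_m,\bF_m)|^\rho+|\partial_{\bF}w(\phi_m,\bF_m)|^\rho\Bigr)\le CD_m .
\end{equation}
Integrating \eqref{eq:gmu} over $\Omega$, we deduce that $|\overline{\mu_m}|\le CD_m$, and so
\begin{equation}\label{eq:mu}
\|\mu_m\|_{H^1}\le CD_m .
\end{equation}

\subsection{Dual estimates}

By \eqref{eq:gF}, Lemma \ref{lem:agmon} and \eqref{eq:Y},
\begin{equation}\label{eq:dtF}
\|\partial_t\bF_m\|\le\|\bv_m\|_6\|\nabla\bF_m\|_3+\|\nabla\bv_m\|\,\|\bF_m\|_\infty+\gamma\|\bM_m\|\le CD_m^{3/2}.
\end{equation}
For $\xi\in H^1$, testing \eqref{eq:gphi} by $P_m\xi$ gives
\begin{equation}\label{eq:dtphi}
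|(\partial_t\phi_m,\xi)|\le\|\bv_m\|_6\|\nabla\phi_m\|\,\|P_m\xi\|_3+b_1\|\nabla\mu_m\|\,\|\nabla P_m\xi\|\le CD_m\|\xi\|_{H^1}.
\end{equation}

\subsection{Passage to the limit as $m\to\infty$}

Since $D_m$ is bounded in $L^2(0,T)$, the estimates \eqref{eq:energy}, \eqref{eq:Y}, \eqref{eq:X} and \eqref{eq:mu}--\eqref{eq:dtphi} bound the approximate solutions in each of the spaces listed in Theorem \ref{thm:main}. Along a subsequence they converge, weakly or weakly$^*$ in these spaces, to some $(\bv,\bF,\bM,\phi,\mu)$.

Both $\phi_m$ and $\bF_m$ are bounded in $L^\infty(0,T;H^1)\cap L^{4/3}(0,T;H^2)$, with time derivatives bounded in $L^{4/3}(0,T;(H^1)')$. By the Aubin--Lions--Simon theorem they converge strongly in $C([0,T];L^2)$ and in $L^{4/3}(0,T;H^1)$. Using the bound in $L^\infty(0,T;H^1)$ again and passing to a further subsequence, we have
\[
(\phi_m,\bF_m)\to(\phi,\bF)\qquad\text{in }C([0,T];L^2)\cap L^2(0,T;H^1)\text{ and a.e.\ in }\Omega_T .
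\]
In particular the initial conditions hold.

Take a solenoidal $\bu\in C_c^\infty$, and take $\bTh,\bPi,\xi,\chi$ with entries in some $V_j$. For $m\ge j$ the approximate solutions satisfy \eqref{eq:weak} with these test functions. Multiply by $\omega\in C_c^\infty(0,T)$ and integrate in time. The linear terms converge, and the nonlinear ones are of three kinds.
\begin{itemize}
\item Each transport term is a sum of integrals of products of three factors. The first is fixed and bounded. The second is an entry of $\nabla\phi_m$, $\bF_m$ or $\nabla\bF_m$, and converges strongly in $L^2(\Omega_T)$. The third is an entry of $\bv_m$, $\nabla\bv_m$, $\bM_m$ or $\mu_m$, and converges weakly in $L^2(\Omega_T)$.
\item In the mobility term, $b(\phi_m)\nabla\xi\to b(\phi)\nabla\xi$ in $L^2(\Omega_T)$ by dominated convergence, while $\nabla\mu_m$ converges weakly in $L^2(\Omega_T)$.
\item The functions $\psi'(\phi_m)$, $\partial_\phi w(\phi_m,\bF_m)$ and $\partial_{\bF}w(\phi_m,\bF_m)$ converge a.e.\ and, by \eqref{eq:nonlin}, are bounded in $L^\rho(\Omega_T)$ with $\rho>1$. By Vitali's theorem they converge in $L^1(\Omega_T)$, and they are paired with bounded test functions.
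\end{itemize}
Thus, outside a single null set of times, \eqref{eq:weak} holds for a countable dense family of test functions. For a.e.\ $t$ we also have $\phi(t),\bF(t)\in H^2\subset L^\infty\cap W^{1,3}$. At such times every term of \eqref{eq:weak} is continuous in its test function, with respect to the norms in the statement. So \eqref{eq:weak} extends to all test functions, and Theorem \ref{thm:main} is proved. \qed

\section{The conditions on the potential}

The growth condition on $\psi'$ can be dropped, whereas the condition on the initial energy cannot.

\begin{prop}\label{prop:growth}
Theorem \ref{thm:main} remains true if \eqref{eq:growth} is omitted from {\bf A3}.
\end{prop}

\begin{proof}
Condition \eqref{eq:growth} entered only through the first term of \eqref{eq:nonlin}. That term served to give $\|\psi'(\phi_m)\|_1\le CD_m$ and the equi-integrability of $\psi'(\phi_m)$ on $\Omega_T$. Since $\psi_-'(\phi_m)$ is bounded in $L^\infty(0,T;L^{6/5})$, it suffices to prove these two properties for $\beta(\phi_m)$.

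Moving a linear function from $\psi_+$ to $\psi_-$, we may assume that $\beta(0)=0$. By \eqref{eq:G} and \eqref{eq:energy} we have $\|G_m\|_1\le C$. Test \eqref{eq:gmu} by $\phi_m-\overline{\phi_m}$. Lemma \ref{lem:agmon} and \eqref{eq:X} give
\[
\bigl(\beta(\phi_m),\phi_m-\overline{\phi_m}\bigr)\le C\|\nabla\mu_m\|\,\|\nabla\phi_m\|+2\|G_m\|_1\|\phi_m\|_\infty\le CD_m+CD_m^{1/\sigma}\le CD_m .
\]
Let $K$ be a bound for $|\overline{\phi_m}|$. For $|r|\ge2K+1$ we have $|\beta(r)|(1+|r|)\le2\beta(r)(r-\overline{\phi_m})$, and for the other $r$ both sides are bounded. Therefore
\[
\int_\Omega|\beta(\phi_m)|\,(1+|\phi_m|)\le CD_m .
\]
This gives the first property. It also shows that the integral of $|\beta(\phi_m)|$ over $\Omega_T\cap\{|\phi_m|>R\}$ is at most $C/R$. As $\beta$ is bounded on $[-R,R]$, the second property follows.
\end{proof}

\begin{prop}\label{prop:example}
Assume {\bf A0} and {\bf A1}. Let $w=0$, $\psi(r)=r^8$ and $\phi_0(x)=|x-x_0|^{-2/5}$, with $x_0\in\Omega$. Then $\phi_0\in H^1$, and {\bf A2}, {\bf A3} hold with $p=4$, $l=7$, $\psi_-=0$. However, there is no pair $(\phi,\mu)$ with the regularity stated in Theorem \ref{thm:main} that satisfies $\phi(0)=\phi_0$ and the last equation of \eqref{eq:weak}.
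\end{prop}

\begin{proof}
We have $\phi_0\in H^1\setminus L^8$, because $14/5<3<16/5$. Suppose that such a pair exists. Then $\phi\in C([0,T];L^2)$. The function
\[
J(t):=\int_\Omega\Bigl(\frac12|\nabla\phi(t)|^2+\phi(t)^8\Bigr)
\]
is integrable on $(0,T)$, since $\|\phi\|_8^8\le\|\phi\|_\infty^2\|\phi\|_6^6\le C\|\phi\|_{H^2}^2$. Let $\tau\in(0,T)$ be a Lebesgue point of $J$, and let $h>0$ be small. By convexity and the last equation of \eqref{eq:weak},
\[
J(t)-J(t+h)\le\bigl(\mu(t),\phi(t)-\phi(t+h)\bigr)\qquad\text{for a.e. }t\in(0,\tau).
\]
Integrating over $(0,\tau)$ and dividing by $h$, we obtain
\[
\frac1h\int_0^hJ\le\frac1h\int_\tau^{\tau+h}J+\|\mu\|_{L^2(0,T;H^1)}\,\|\partial_t\phi\|_{L^2(0,T;(H^1)')} .
\]
The right-hand side stays bounded as $h\to0$. Hence $\phi(t_n)$ is bounded in $L^8$ along some sequence $t_n\to0$. Since $\phi(t_n)\to\phi_0$ in $L^2$, Fatou's lemma gives $\phi_0\in L^8$, a contradiction.
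\end{proof}

\section{Conclusion}

The existence theorem of \cite{ACGR} follows from the energy identity and two absorption arguments at the Galerkin level. The restrictions $p<6$ and $q<4$ have the same origin. They say that $\partial_{\bF}w$ and $\psi_-'$ grow more slowly than the fifth power, which is what makes the exponent $(k-3)/2$ in Lemma \ref{lem:agmon} smaller than $1$. The convex part of the potential needs no growth condition, provided that the initial energy is finite. We make no claim about the critical case $p=6$.

\end{document}
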